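\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mutual}{Mutual Intersection Theorem}
\newtheorem*{selfint}{Self Intersection Theorem}
\newtheorem*{orbi}{Orbifold Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The Goldman bracket of squares]{The Goldman bracket of squares determines intersection numbers}
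\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chas and Gadgil proved that the Goldman bracket $[x^p,y^q]$ has $pq\,i(x,y)$ terms when $x^p$ and $y^q$ have different lengths and one exponent exceeds a constant depending on the surface and on the curves. We find the optimal range of exponents for surfaces. The count holds for all $p,q\ge2$ with $x^p\ne y^q$. When $q=1$ it holds as soon as $p-1$ is at least the ratio of the length of $y$ to that of $x$, and it can fail for every smaller $p$. We also show that $[x^p,x^q]$ counts the self-intersections of $x$ for all distinct non-zero integers $p$ and $q$, which proves a conjecture of Chas and Kabiraj. For hyperbolic orbifolds squares do not suffice, but exponents $p,q\ge 9$ always do.
\end{abstract}

\maketitle

\section{Introduction}

In 1986 Goldman \cite{Gol} defined a Lie bracket on the integer combinations of free homotopy classes of directed closed curves on an oriented surface. Each crossing of two curves contributes one term to their bracket: the class of the loop product at the crossing, with the sign of the crossing. Write $M[x,y]$ for the number of terms, counted with multiplicity, that survive in $[x,y]$, and $i(x,y)$ for the geometric intersection number. Then $M[x,y]\le i(x,y)$, and one would like to know when equality holds.

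Goldman showed that if $x$ is simple and $[x,y]=0$, then $i(x,y)=0$. Chas \cite{Chas} proved that $M[x,y]=i(x,y)$ whenever $x$ is simple, and gave examples of distinct intersecting curves with zero bracket. Passing to powers recovers the lost information, so the question becomes for which $p$ and $q$ one has
\begin{equation}\label{count}
M[x^p,y^q]=pq\cdot i(x,y).
\end{equation}
The case $x^p=y^q$, where the bracket vanishes by skew-symmetry, must be excluded.

For surfaces with boundary and $x=y$ not a proper power, Chas and Krongold \cite{CKr} proved \eqref{count} for distinct positive exponents, one of which is at least three. Chas and Gadgil \cite{CG} extended the bracket to orbifolds. They proved \eqref{count} on surfaces and orbifolds of finite type when $x^p$ and $y^q$ have different lengths and one exponent is large. Their threshold depends on the orbifold and on the lengths of $x$ and $y$, and comes from a compactness argument.

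Later work on small exponents concerns the vanishing of the bracket. Chas and Kabiraj \cite{CKa} showed that a class $x$ which is not a proper power is simple if $[x,x^n]=0$ for some $n\ge2$ or for $n=-1$; see also \cite{APPR}. They conjectured that for these $n$ the number $M[x,x^n]$ is $2|n|$ times the self-intersection number of $x$. Wakuda \cite{W} showed that for $p\ge2$ the bracket $[x^p,y]$ vanishes only if $i(x,y)=0$ or $y=x^p$.

We determine the range of validity of \eqref{count} for surfaces. All surfaces and orbifolds are oriented, complete and hyperbolic, and they need not be of finite type. The length of a closed geodesic $x$ is denoted by $\tau_x$.

\begin{mutual}
Let $x$ and $y$ be closed geodesics on a surface, with $\tau_x\le\tau_y$. Let $p$ and $q$ be positive integers with $x^p\ne y^q$. Then \eqref{count} holds, except possibly when
$$q=1\quad\text{and}\quad p\le\lceil\tau_y/\tau_x\rceil .$$
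This is optimal: for each $N\ge2$ there is a pair with $\lceil\tau_y/\tau_x\rceil=N$ for which \eqref{count} fails at all of $(1,1),\dots,(N,1)$.
\end{mutual}

Thus \eqref{count} holds whenever $p,q\ge2$ and $x^p\ne y^q$. Also, for any two classes whatsoever,
$$i(x,y)=\tfrac12\max\{M[x^2,y],\,M[x,y^2]\}.$$

\begin{selfint}
Let $x$ be a closed geodesic on a surface, not a proper power, and let $p$ and $q$ be distinct non-zero integers. Then $M[x^p,x^q]$ is $2|pq|$ times the self-intersection number of $x$.
\end{selfint}

The case $p=1$ is the conjecture of Chas and Kabiraj. In the presence of cone points we replace the threshold of \cite{CG} by an absolute constant.

\begin{orbi}
Let $x$ and $y$ be closed geodesics on an orbifold. Then \eqref{count} holds for all $p,q\ge9$ with $x^p\ne y^q$. It also holds for $q=1$ and all $p\ge4+\tau_y/\tau_x$.
\end{orbi}

We do not claim that the constants in this last theorem are optimal. However, \eqref{count} can fail on an orbifold for $(p,q)=(3,2)$.

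The proofs start from the fact that two cancelling terms are mirror images of each other in the hyperbolic plane. This fact underlies the arguments with zigzag curves in \cite{CKa} and \cite{W}; see also \cite{Kab}. We observe that on a surface the mirror symmetry forces the subgroup carrying the two terms to be planar, hence free. The method of Duncan and Howie \cite{DH}, in the form given by Louder and Wilton \cite{LW}, then shows that a cancellation in $[x^p,y^q]$ with $p\ge2$ takes place in an immersed pair of pants whose group has $x^p$ as a basis element. In such a pair of pants every non-peripheral geodesic is longer than $x^{p-1}$. This leads to $\tau_y>(p-1)\tau_x$. For orbifolds we combine the mirror symmetry with a universal bound for traces of commutators.

Section~\ref{defs} recalls the definitions, and Section~\ref{examples} gives the examples of cancellation. Section~\ref{sep} contains the length estimates. Section~\ref{mirror} studies the mirror symmetry, and Section~\ref{free} gives the tool we need about free groups. The non-cancellation lemmas are proved in Section~\ref{ncl}, and the theorems above are deduced in Section~\ref{main}.

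\section{Intersection numbers and the Goldman bracket}\label{defs}

\subsection{The bracket in terms of axes}
Throughout, $G$ is a Fuchsian group, that is, a discrete subgroup of $PSL(2,\R)$ acting on the hyperbolic plane $\HH$. The quotient $\HH/G$ is a surface when $G$ is torsion-free. Closed geodesics correspond to conjugacy classes of hyperbolic elements. A hyperbolic element $x$ has an oriented axis $A_x$ and a translation length $\tau_x$. We write $x^g=gxg^{-1}$, and $x\sim y$ if $x$ and $y$ are conjugate in $G$. The conjugacy class of $x$ is $|x|$, and angle brackets denote generated subgroups.

For hyperbolic $x$ and $y$, let $\iota(x,y)=\pm1$ be the sign of the crossing if $A_x$ and $A_y$ cross transversally, and let $\iota(x,y)=0$ otherwise. Let $I(x,y)$ be the finite set of double cosets $\la x\ra g\la y\ra$ with $\iota(x,y^g)\ne0$. As in \cite[Sections 2 and 3]{CG},
$$i(x,y)=\# I(x,y),\qquad [x,y]=\sum_{\la x\ra g\la y\ra\in I(x,y)}\iota(x,y^g)\,|xy^g| ,$$
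and $M[x,y]$ is the sum of the absolute values of the coefficients of $[x,y]$. On a surface, if $x$ is not a proper power, $i(x,x)$ is twice the self-intersection number of $x$.

If $\iota(x,y^g)\neq0$, the elements $x^jgy^k$ are pairwise distinct. Hence $i(x^p,y^q)=|pq|\,i(x,y)$. So \eqref{count} fails exactly when two terms of $[x^p,y^q]$ have the same conjugacy class and opposite signs. We then say that the bracket \emph{has cancellation}. This property is symmetric in $x^p$ and $y^q$.

\begin{definition}\label{quad}
A \emph{cancelling quadruple} is a tuple $(a,b,u,v)$ of elements of $G$, with $a$ and $b$ hyperbolic, such that $a'=a^u$ and $b'=b^v$ satisfy
$$ab=a'b'\qquad\text{and}\qquad \iota(a',b')=-\iota(a,b)\ne0 .$$
\end{definition}

If $[x^p,y^q]$ has cancellation then, after replacing $y$ by a conjugate, there is a cancelling quadruple $(x^p,y^q,u,v)$.

\subsection{Traces}
For $f,g\in PSL(2,\R)$ set $\kappa(f,g)=\tr(fgf^{-1}g^{-1})-2$, computed with any lifts to $SL(2,\R)$. We use the standard identities
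\begin{equation}\label{fricke}
\begin{gathered}
\tr(fg)+\tr(f^{-1}g)=\tr f\tr g,\\
\kappa(f,g)=(\tr f)^2+(\tr g)^2-4-\tr(fg)\tr(f^{-1}g).
\end{gathered}
\end{equation}
For hyperbolic $f$ put
$$s_f=\sinh(\tau_f/2),\qquad U_n(f)=\sinh(n\tau_f/2)/s_f .$$
If $f$ is diagonal, then $\kappa(f,g)=-4s_f^2\,g_{12}g_{21}$. Therefore
\begin{equation}\label{power}
\kappa(f^n,g)=U_n(f)^2\,\kappa(f,g),
\end{equation}
and two hyperbolic elements $f$ and $g$ have crossing axes if and only if $\kappa(f,g)<0$.

\section{Examples}\label{examples}

\subsection{The thrice punctured sphere}

\begin{lemma}\label{trefoil}
Let $a,b\in G$ be hyperbolic, with $\kappa=\kappa(a,b)>0$. Let $\alpha,\beta,\nu$ be the traces of $a$, $b$, $a^{-1}b$. If
$$\alpha^2+\beta^2-4>(\kappa+1)(\nu^2+1),$$
then $[a,b]$ has cancellation.
\end{lemma}

\begin{proof}
Consider the pairs $(bab^{-1},aba^{-1})$ and $(b^{-1}ab,a^{-1}ba)$. Their products are cyclic permutations of one word, so they are conjugate. The reflection in the common perpendicular of $A_a$ and $A_b$ inverts $a$ and $b$. It therefore takes the members of the first pair to the inverses of the members of the second. So the two pairs have opposite values of $\iota$, and it remains to see that the axes of the first pair cross.

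Put $\omega=b^{-1}a$ and $\gamma=\tr(ab)$. The product of the first pair is conjugate to $b\omega^2b\omega^{-1}$. Since $\omega^2=\nu\omega-1$, its trace is
$$\nu\tr(b\omega b\omega^{-1})-\tr(b^2\omega^{-1})=\nu(\beta^2-2-\kappa)-\big(\nu(\beta^2-2)-\gamma\big)=\gamma-\nu\kappa .$$
Now \eqref{fricke} gives
$$\kappa(bab^{-1},aba^{-1})=\kappa\cdot\big((\kappa+1)(\nu^2+1)-(\alpha^2+\beta^2-4)\big),$$
which is negative by hypothesis.
\end{proof}

The matrices $f=\mat5221$ and $e=\mat1201$ form a basis of the level two congruence subgroup $\Gamma(2)$ of $PSL(2,\Z)$, and $\kappa(f,e)=16$. The quotient $\HH/\Gamma(2)$ is the thrice punctured sphere.

\begin{proposition}\label{sharp}
Let $G=\Gamma(2)$, $N\ge2$ and $k\ge1$. Put $x=f^ke$ and $y=x^{N-1}f$. Then $x,y$ is a basis of $G$, and $[x^p,y]$ has cancellation for $1\le p\le N$. Moreover, $\limsup_{k\to\infty}\tau_y/\tau_x\le N-1$.
\end{proposition}

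\begin{proof}
The pair $x,y$ arises from $f,e$ by Nielsen moves, so it is a basis and $\kappa(x,y)=16$. The numbers $\lambda_k=\tr(f^ke)$ satisfy $\lambda_0=2$, $\lambda_1=10$ and $\lambda_{k+1}=6\lambda_k-\lambda_{k-1}$. Hence $\lambda_k\ge5\lambda_{k-1}$. The numbers $\nu_n=\tr(x^{n-1}f)$ satisfy
$$\nu_0=\lambda_{k-1},\quad \nu_1=6,\quad \nu_2=\lambda_{k+1},\quad \nu_{n+1}=\lambda_k\nu_n-\nu_{n-1}.$$
Hence $6\nu_n\le\nu_{n+1}\le\lambda_k\nu_n$ for $n\ge1$. In particular $\tr y=\nu_N\le6(\tr x)^{N-1}$, which gives the last assertion.

We apply Lemma~\ref{trefoil} to $a=x^p$ and $b=y$. Put $U=U_p(x)\ge1$. Then
$$\kappa+1=16U^2+1\le17U^2,\quad \alpha^2-4=U^2(\lambda_k^2-4),\quad\beta=\nu_N,\quad\nu=\nu_{N-p}\ge2 .$$
If $p=N$, then $\alpha^2-4\ge U^2(25\nu^2-4)>17U^2(\nu^2+1)$. If $p<N$, the recurrence gives
$$\beta=U\nu_{N-p+1}-U_{p-1}(x)\,\nu_{N-p}\ge5U\nu ,$$
so $\beta^2>17U^2(\nu^2+1)$. In both cases the lemma applies.
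\end{proof}

\subsection{The $(2,3,7)$ orbifold}

\begin{proposition}\label{237}
The $(2,3,7)$ triangle group contains a hyperbolic element $x$ such that $[x^3,x^2]$ has cancellation.
\end{proposition}

\begin{proof}
Write $G=\la S,V\mid S^2=V^3=(SV)^7=1\ra$, and put $r=SV$ and $l=SV^{-1}$. Then $G$ is a quotient of $PSL(2,\Z)$, with $r$ and $l$ the images of $\mat1101$ and $\mat1011$. The reflection $\mu$ in the line through the fixed points of $S$ and $V$ normalizes $G$ and exchanges $r$ and $l$.

The element $x=rl$ has trace $1+2\cos(2\pi/7)>2$. Since $SlS=r^{-1}$, it is conjugate to $x^{-1}$, and hence to $y=(lr)^{-1}$. The same is true of $x^\mu=y^{-1}$ and $y^\mu=x^{-1}$. Multiplying matrices gives
$$xy^{-1}x^{-1}y=lr^{-6}l^{-1},\qquad r^{-1}x^3y^2r=lrlr^3l^2 .$$
The first element is elliptic in $G$, so $\kappa(x,y)<0$ and $A_x$ crosses $A_y$.

From $lSl=r$ and $r^3=Sl^4S$ we get $lr^3l=rl^2r$. Applying $\mu$ gives $rl^3r=lr^2l$. Thus $x^3y^2$ is conjugate to both
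$$(lr^3l)\,l^2r\sim r^2l^2rl^2\qquad\text{and}\qquad(rl^3r)\,lr^2\sim l^2r^2lr^2 .$$
These two words are exchanged by $\mu$. So the pair $(x^3,y^2)$ and its image under $\mu$ have conjugate products and opposite signs.
\end{proof}

\section{Quantitative separation of geodesics}\label{sep}

For orbifolds, the following known inequality replaces the compactness argument of \cite{CG}. See \cite{PP} and \cite{R}, and, for crossing axes, \cite[Theorem 11.6.8]{B}.

\begin{theorem}\label{universal}
If $f$ and $g$ generate a non-elementary Fuchsian group, then
$$|\kappa(f,g)|\ge2-2\cos(\pi/7)=4J^2,\qquad\text{where } J=\cos(3\pi/7)>2/9 .$$
\end{theorem}

A Fuchsian group containing two hyperbolic elements with different axes is non-elementary.

In the rest of this section $G$ is torsion-free. A subgroup of $G$ is either free or the group of a closed surface of genus at least two. So every subgroup generated by three elements is free. Two non-commuting elements $f,g$ form a basis of $K=\la f,g\ra$. The number $\kappa(K)=\kappa(f,g)$ is invariant under Nielsen moves, so it depends only on $K$.

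The surface $\HH/K$ is a one-holed torus or a three-holed sphere, each hole being a cusp or a funnel. We use the following classical facts; see \cite{Gol2}. In the first case $\kappa(K)<0$, and each basis element of $K$ is represented by a simple closed geodesic. In the second case we call $K$ a \emph{pants group}. It has a basis $c_1,c_2$ such that $c_1$, $c_2$ and $c_1c_2$ go around the three holes. Such bases are characterized by having lifts with
\begin{equation}\label{std}
\tr c_1\ge2,\qquad\tr c_2\ge2,\qquad\tr(c_1c_2)\le-2 .
\end{equation}
An element of a pants group is \emph{peripheral} if it is conjugate in $K$ to a power of $c_1$, $c_2$ or $c_1c_2$. The axis of a peripheral hyperbolic element bounds the convex hull of the limit set of $K$, so it crosses no axis of an element of $K$.

\begin{lemma}\label{pants}
Let $K$ be a pants group.
\begin{enumerate}
\item $\kappa(K)\ge16$.
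\item If $c\in K$ is not peripheral, then $4s_c^2\ge\kappa(K)$.
\item If a basis of $K$ consists of two hyperbolic elements with the same translation length, then both are peripheral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{std} and \eqref{fricke}, $\tr(c_1^{-1}c_2)\ge6$ and $\kappa(K)\ge4+4-4+12$.

(2) We use the unfolding from Fagnano's problem. The surface $\HH/K$ is the double of a region $\Omega\subset\HH$ bounded by three disjoint lines $L_1,L_2,L_3$. If $r_j$ is the reflection in $L_j$, then $r_1r_2,\,r_3r_2$ is a basis of $K$, with commutator $(r_1r_2r_3)^2$.

The complement in $\HH/K$ of the image of one $L_j$ is an annulus with peripheral core. So the geodesic of $c$ meets the images of all three lines. Folding it into $\Omega$, we find points $P_j\in L_j$ spanning a triangle of perimeter at most $\tau_c$. Then
\begin{align*}
d(P_3,r_1r_2r_3P_3)&=d(r_1P_3,r_2P_3)\\
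&\le d(r_1P_3,P_1)+d(P_1,P_2)+d(P_2,r_2P_3)\le\tau_c .
\end{align*}
Hence the commutator has translation length at most $2\tau_c$. That is, $\kappa(K)+2\le2\cosh\tau_c=4s_c^2+2$.

(3) Lift the basis to matrices $f,g$ with the same trace, larger than $2$. By \eqref{fricke},
$$\kappa(K)=-\big(\tr(fg)-2\big)\big(\tr(f^{-1}g)-2\big).$$
By (1), one of these two traces is less than $2$. It is then at most $-2$, because $K$ has no elliptic elements. So $f,g$ or $f^{-1},g$ satisfies \eqref{std}.
\end{proof}

To adjoin roots we need a theorem of Baumslag and Steinberg \cite{BS}, \cite{Bau}.

\begin{theorem}\label{bs}
Let $w$ be an element of the free group of rank $n$ which is neither a proper power nor a member of a basis. If $g_1,\dots,g_n,g$ generate a free group $F$ and $w(g_1,\dots,g_n)=g^m$ with $m\ge2$, then $F$ has rank at most $n-1$.
\end{theorem}

\begin{lemma}\label{root}
Let $K\subset G$ be a pants group. Let $y\in G$ be hyperbolic and not a proper power, with $K\cap\la y\ra=\la y^m\ra$ for some $m\ge1$. Put $K'=\la K,y\ra$.
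\begin{enumerate}
\item $K'$ is a pants group, and $\kappa(K)\ge16\,U_m(y)^2$.
\item If $a\in K$ is a proper power in $K'$ but not in $K$, then $a\sim y^{\pm m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m\ge2$. The centralizer of $y^m$ in $G$ is $\la y\ra$, so $y^m$ is not a proper power in $K$. The group $K'$ has three generators, so it is free, and it is not abelian. By Theorem~\ref{bs}, $K$ has a basis $y^m,z$. Then $y,z$ is a basis of $K'$, and $\kappa(K)=U_m(y)^2\kappa(K')$ by \eqref{power}. So $\kappa(K')>0$, and (1) follows from Lemma~\ref{pants}(1).

For (2), conjugate $a$ within $K=\la y^m\ra*\la z\ra$ so that it is cyclically reduced in this free product. It is then cyclically reduced in $K'=\la y\ra*\la z\ra$, with the same syllables. If there were at least two syllables, any root of $a$ in $K'$ would be an initial string of syllables, and so would lie in $K$. Thus $a$ is a single syllable. The hypotheses then force $a=y^{\pm m}$.
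\end{proof}

\section{The mirror symmetry of cancelling terms}\label{mirror}

In this section $(a,b,u,v)$ is a cancelling quadruple, and $g=ab=a'b'$. Let $P$ be the point where $A_a$ and $A_b$ cross. Let $Q\in A_a$ lie at distance $\tau_a/2$ after $P$, and let $R\in A_b$ lie at distance $\tau_b/2$ before $P$. If $m_X$ denotes the half-turn about $X$, then
$$a=m_Qm_P,\qquad b=m_Pm_R,\qquad g=m_Qm_R .$$
So $g$ is hyperbolic, its axis runs from $R$ to $Q$, and $d(R,Q)=\tau_g/2$; compare \cite[Theorem 7.38.6]{B}.

\begin{lemma}\label{sym}
There is an orientation reversing isometry $\sigma$ with $a^\sigma=a'$ and $b^\sigma=b'$. Moreover, if $w=a'v$, there is a reflection $t$ with
$$a^t=(a^{-1})^u,\qquad b^t=(b^{-1})^w,\qquad u^t=u^{-1},\qquad w^t=w^{-1}.$$
\end{lemma}

\begin{proof}
The triangle $PQR$ and the corresponding triangle for $(a',b')$ have equal corresponding sides. The isometry $\sigma$ taking the first to the second conjugates $(a,b)$ to $(a',b')$, and so commutes with $g$. It reverses orientation because it changes the sign of the crossing.

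Put $t=\sigma m_Q$. Since $m_Q$ inverts $a$ and $g$, we have $a^t=a'^{-1}$ and $g^t=g^{-1}$. Hence
$$b^t=a'g^{-1}=a'b'^{-1}a'^{-1}=(b^{-1})^w .$$
An orientation reversing isometry which inverts a hyperbolic element fixes a point of its axis, so it is a reflection. This applies to $t$, $u^{-1}t$ and $w^{-1}t$, which invert $g$, $a$ and $b$ respectively. All three are therefore involutions, which gives the last two equations.
\end{proof}

\begin{lemma}\label{planar}
Let $H$ be a torsion-free Fuchsian group normalized by a reflection that acts as $-1$ on $H_1(H;\Z)$. Then $\HH/H$ has genus zero. In particular, $H$ is free.
\end{lemma}

\begin{proof}
The reflection induces an orientation reversing homeomorphism of $\HH/H$, which changes the sign of the intersection form. But $-1$ preserves every bilinear form. So the intersection form vanishes.
\end{proof}

\begin{lemma}\label{groups}
Suppose that $G$ is torsion-free and $a=x^p$, with $x\in G$ and $p\geq 1$. Then $\la x,b,u,v\ra$ and $\la a,b,v\ra$ are free, and their quotient surfaces have genus zero.
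\end{lemma}

\begin{proof}
The first group is generated by $x,b,u,w$. Hyperbolic elements have unique roots, so $x^t=(x^{-1})^u$. By Lemma~\ref{sym}, $t$ sends each generator to a conjugate of its inverse within the group, and Lemma~\ref{planar} applies.

Let $K=\la a,b,v\ra$. Since $a'=a\cdot bvb^{-1}v^{-1}$, both $a'$ and $w$ lie in $K$, and $a'$ is homologous to $a$ in $K$. Since $a'=wb^{-1}w^{-1}ab$, we have $K=\la a,b,w\ra$. So $t$ normalizes $K$ and acts as $-1$ on its homology.
\end{proof}

\section{Maps from surface groups to free groups}\label{free}

The next lemma is a form of the theorem of Duncan and Howie \cite{DH}. We include their counting argument, since we need a version with several boundary components. It relies on the existence of \emph{stackings} \cite[Section 3]{LW}: if $\xi\colon C\to\Gamma$ is an immersion of a circle in a finite graph which does not represent a proper power, then there is a continuous \emph{height} function $\eta\colon C\to\R$ such that $(\xi,\eta)\colon C\to\Gamma\times\R$ is injective.

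\begin{lemma}\label{dh}
Let $F$ be a finitely generated free group, $1\ne x\in F$ and $p\ge1$. Let $\Sigma$ be a compact connected oriented surface with $n$ boundary components, and suppose $0<-\chi(\Sigma)<np$. If $\Phi\colon\pi_1\Sigma\to F$ sends each boundary loop to a conjugate of $x^{p}$ or $x^{-p}$, then $\Phi$ kills a non-contractible simple closed curve.
\end{lemma}

\begin{proof}
Suppose not. Replacing $x$ by a root only increases $p$, so assume that $x$ is not a proper power. Write $F=\pi_1\Gamma$ for a rose $\Gamma$. Represent the class of $x$ by an immersion of graphs $\xi\colon C\to\Gamma$, where $C$ is a subdivided circle, and fix a height function.

Realize $\Phi$ by a map $\phi\colon\Sigma\to\Gamma$ with $\phi|_{\partial\Sigma}=\xi\circ j$, where $j\colon\partial\Sigma\to C$ is a covering of degree $\pm p$ on each component. Make $\phi$ transverse to the midpoints of the edges. Their preimage consists of arcs and circles. The circles bound discs by assumption, and we remove them by redefining $\phi$ on slightly larger discs. The arcs cut $\Sigma$ into $\pi_1$-injective regions on which $\phi$ is null-homotopic. By assumption again, these regions are discs. The boundary of a region $D$ consists of $k_D$ sides of arcs, alternating with $k_D$ \emph{segments} of $\partial\Sigma$. Since $\chi(\Sigma)$ is the number of regions minus the number of arcs,
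\begin{equation}\label{euler}
\sum_D(k_D-2)=-2\chi(\Sigma).
\end{equation}

We claim that the two ends of an arc have different images under $j$. The oriented boundary of $\Sigma$ crosses the corresponding midpoint of $\Gamma$ in opposite directions at the two ends. If the images under $j$ were equal, the ends would therefore lie on two different boundary components, of degrees $p$ and $-p$. The band sum of these components along the arc would be a simple closed curve mapping to $x^px^{-p}=1$. It is not contractible, as $\Sigma$ is not an annulus. This proves the claim.

The ends of an arc thus determine two distinct edges of $C$ over the same edge of $\Gamma$. One of them is higher than the other throughout. This includes their endpoints, because $\xi$ is an immersion. Label the two ends of the arc \emph{high} and \emph{low} accordingly. Call a segment \emph{mixed} if its two ends have different labels.

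Each segment contains exactly one point that $j$ maps to a vertex of $C$. Give the segment the height of that vertex. In each region, a segment of greatest height has both ends high, and a segment of least height has both ends low. By \eqref{euler} there are at most $-2\chi(\Sigma)$ mixed segments.

On the other hand, fix a midpoint in the image of $\xi$, and take the highest and the lowest points of $C$ above it. All $j$-preimages of the first are labelled high, and all those of the second are labelled low. These preimages alternate along $\partial\Sigma$, so each boundary component has at least $2p$ mixed segments. Hence $2np\le-2\chi(\Sigma)$, a contradiction.
\end{proof}

\section{The Non-cancellation Lemmas}\label{ncl}

\subsection{Surfaces}
In this subsection $G$ is torsion-free. No hyperbolic element of $G$ is then conjugate to its inverse, since the conjugating element would fix a point of the axis.

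\begin{lemma}\label{inverse}
There is no cancelling quadruple $(a,b,u,v)$ with $b\sim a^{-1}$.
\end{lemma}

\begin{proof}
Suppose there is one, with $b=(a^{-1})^k$ and $k\in G$. By Lemma~\ref{groups}, $H=\la a,b,u,v\ra$ is free. The relation $bvb^{-1}v^{-1}=a^{-1}uau^{-1}$ shows that $H$ is a quotient of the group of the closed surface of genus two. Cup products vanish on $H^1(H;\R)$, so this space embeds as an isotropic subspace of the first cohomology of that surface. Thus $H$ has rank at most two. So $F=\la H,k\ra$ has three generators, and is free.

Since $a\,b\,b'^{-1}a'^{-1}=1$, the group of a four-holed sphere maps onto $K=\la a,b,a'\ra\subset F$, with the boundary loops going to $a$, $b$, $b'^{-1}$, $a'^{-1}$. Each of these is conjugate in $F$ to $a^{\pm1}$. By Lemma~\ref{dh}, with $n=4$ and $p=1$, a non-contractible simple closed curve is killed. It is not parallel to the boundary, so it separates the boundary loops into two pairs.

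Killing this curve turns the group of the four-holed sphere into $\Z*\Z$. The two loops of a pair become conjugate to a generator of one factor and to its inverse. As $K$ is not abelian, it follows that $K$ has a basis $c_1,c_2$ with $\tau_{c_1}=\tau_{c_2}=\tau_a$ and with $a$ conjugate to $c_1$ in $K$.

We check that $K$ is a pants group. The loop $a$ is not paired with $b'^{-1}$, for then $a\sim b'\sim a^{-1}$. If $a$ is paired with $b$, then $A_a$ and $A_b$ are crossing lifts of the geodesic of $c_1$ in $\HH/K$. This geodesic is then not simple, so $\HH/K$ is not a one-holed torus. If $a$ is paired with $a'^{-1}$, then $a$ is conjugate to $a'$ and $b$ to $b'$ in $K$. The reflection $t$ of Lemma~\ref{sym} exchanges $a$ and $a'^{-1}$, and sends $b$ to $a'b'^{-1}a'^{-1}$. So it normalizes $K$ and acts as $-1$ on its homology, and Lemma~\ref{planar} applies.

By Lemma~\ref{pants}(3), $a$ is peripheral in $K$. This is impossible, because $A_a$ crosses $A_b$.
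\end{proof}

\begin{lemma}\label{basis}
Let $(a,b,u,v)$ be a cancelling quadruple with $a=x^p$, where $x\in G$ and $p\ge2$. Then $K=\la a,b,v\ra$ is a pants group, and $a$ belongs to a basis of $K$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a torus with two boundary components. Since $a\cdot bvb^{-1}v^{-1}\cdot a'^{-1}=1$, there is a surjection $\Phi\colon\pi_1\Sigma\to K$ sending the boundary loops to $a$ and $a'^{-1}$. These are conjugate to $x^p$ and $x^{-p}$ in $\la x,b,u,v\ra$, which is free by Lemma~\ref{groups}. As $-\chi(\Sigma)=2<2p$, Lemma~\ref{dh} gives a non-contractible simple closed curve killed by $\Phi$. It is not parallel to the boundary.

If this curve separates, it bounds a one-holed torus whose image is abelian, hence cyclic. Then $\Phi$ kills a primitive homology class of this torus, and so a simple closed curve representing it. In every case, therefore, $\Phi$ kills a non-separating simple closed curve.

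The group $\pi_1\Sigma$ has a basis consisting of this curve, a dual curve, and a loop around the first boundary component. So $K$ is generated by a $K$-conjugate of $a$ and one other element. Since $K$ is not abelian, these two form a basis. By Lemma~\ref{groups}, $K$ is a pants group.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $x,y\in G$ be hyperbolic, and let $p\ge2$ and $q\ge1$ satisfy $x^p\not\sim y^q$. If $[x^p,y^q]$ has cancellation, then
$$\tau_y>(p-1)\tau_x+\log16 .$$
\end{lemma}

\begin{proof}
Replacing $x$ and $y$ by roots, and $p$ and $q$ by the corresponding multiples, only strengthens the conclusion. So assume that $x$ and $y$ are not proper powers. We first show that either the conclusion holds, or
\begin{equation}\label{alt}
x\sim y^{\pm1}\quad\text{and}\quad p\text{ divides }q .
\end{equation}

After conjugating $y$, take a cancelling quadruple with $a=x^p$ and $b=y^q$. Let $K$ be the pants group of Lemma~\ref{basis}. Then $K\cap\la y\ra=\la y^m\ra$ for a divisor $m$ of $q$, and $K'=\la K,y\ra$ is a pants group by Lemma~\ref{root}(1). Being a basis element, $a$ is not a proper power in $K$.

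If $a$ is a proper power in $K'$, then $x^p\sim y^{\pm m}$ by Lemma~\ref{root}(2). As $x$ and $y$ are not proper powers, $x\sim y^{\pm1}$ and $p=m$. This gives \eqref{alt}.

Otherwise $K'\cap\la x\ra=\la x^p\ra$. Lemma~\ref{root}(1), applied to $K'$ and $x$, gives $\kappa(K')\ge16\,U_p(x)^2$. The element $y$ is not peripheral in $K'$, since its axis crosses $A_a$. So $s_y\ge2U_p(x)$ by Lemma~\ref{pants}(2). Therefore
$$e^{\tau_y/2}>2s_y\ge4U_p(x)>4e^{(p-1)\tau_x/2},$$
which is the conclusion.

It remains to exclude \eqref{alt}. If \eqref{alt} holds, then $\tau_x=\tau_y$ and $q\ge2$. So we can apply the alternative just proved with $(x,p)$ and $(y,q)$ interchanged. The inequality $\tau_x>(q-1)\tau_y+\log16$ is false, so $q$ divides $p$. Hence $p=q$ and $x^p\sim y^{\pm q}$. The plus sign is excluded by hypothesis, and the minus sign by Lemma~\ref{inverse}.
\end{proof}

\subsection{Orbifolds}
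Now $G$ is any Fuchsian group. We need one more computation with traces. Suppose that the axes of hyperbolic elements $f_1$ and $f_2$ cross an oriented line at points a distance $\ell$ apart, making signed angles $\varphi_1$ and $\varphi_2$ with it. Put
$$c(f_1,f_2)=\cos\varphi_1\cos\varphi_2+\sin\varphi_1\sin\varphi_2\cosh\ell .$$
Then, for the lifts of positive trace,
\begin{equation}\label{cosine}
\begin{aligned}
\tr(f_1f_2^{\pm1})&=2\cosh\tfrac{\tau_{f_1}}2\cosh\tfrac{\tau_{f_2}}2\pm2s_{f_1}s_{f_2}\,c(f_1,f_2),\\
\kappa(f_1,f_2)&=4s_{f_1}^2s_{f_2}^2\big(c(f_1,f_2)^2-1\big).
\end{aligned}
\end{equation}
To see this, take the line to be the imaginary axis, and let $ie^{\ell_j}$ be the crossing points. Then
$$f_j=\cosh\tfrac{\tau_{f_j}}2\cdot I+s_{f_j}\begin{pmatrix}\cos\varphi_j&e^{\ell_j}\sin\varphi_j\\e^{-\ell_j}\sin\varphi_j&-\cos\varphi_j\end{pmatrix}.$$
This gives the first formula, and the second follows from \eqref{fricke}. In particular, $c(f_1,f_2)$ does not depend on the line. If the two axes cross at an angle $\theta$, it equals $\cos\theta$.

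\begin{lemma}\label{keyorb}
Let $x,y\in G$ be hyperbolic, and let $p,q\ge1$ satisfy $x^p\not\sim y^q$. If $[x^p,y^q]$ has cancellation, then
$$(p-4)\tau_x<q\tau_y\qquad\text{and}\qquad p\tau_x<9\max\{\tau_x,\tau_y\}.$$
\end{lemma}

\begin{proof}
After conjugating $y$, take a cancelling quadruple with $a=x^p$ and $b=y^q$. We use the notation of Section~\ref{mirror}. Put $h=\tau_g/2$. Let $\varphi$, $\psi$ and $\pi-\theta$ be the angles of the triangle $PQR$ at $Q$, $R$ and $P$. With a suitable sign convention, $A_x$ crosses $A_g$ at $Q$ with angle $\varphi$, and $A_y$ crosses $A_g$ at $R$ with angle $-\psi$. So $\cos\theta=\cos\varphi\cos\psi-\sin\varphi\sin\psi\cosh h$, which gives
\begin{equation}\label{tri}
\sin\varphi\sin\psi\cosh^2(h/2)=\tfrac12\big(\cos(\varphi-\psi)-\cos\theta\big)<1 .
\end{equation}
The rule of sines reads
\begin{equation}\label{sines}
\frac{s_a}{\sin\psi}=\frac{s_b}{\sin\varphi}=\frac{\sinh h}{\sin\theta}.
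\end{equation}

The isometry $\sigma$ of Lemma~\ref{sym} commutes with $g$. So it exchanges the two sides of $A_g$, and moves the points of $A_g$ by a distance $2d\ge0$ in one direction or the other. Replacing $(u,v,\sigma)$ by $(g^nu,g^nv,g^n\sigma)$, we may assume $d\le h/2$. By uniqueness of roots, $x^\sigma=x^u$ and $y^\sigma=y^v$.

The axis of $x^u$ crosses $A_g$ at distance $2d$ from $Q$, with angle $-\varphi$. By \eqref{cosine},
$$\kappa(x,u)=\tr\big(x(x^u)^{-1}\big)-2=4s_x^2\sin^2\varphi\cosh^2d .$$
If $\varphi\ne\pi/2$, the axes of $x$ and $x^u$ are different lines, so $\la x,u\ra$ is non-elementary. Theorem~\ref{universal} and then \eqref{tri} give
\begin{equation}\label{first}
\frac1{\cosh d}\le\frac{s_x}J\sin\varphi,\qquad \sin\psi<\frac{s_x^2}{J^2}\sin\varphi\qquad(\text{if }\varphi\ne\pi/2).
\end{equation}

\smallskip
\emph{The first inequality.} Suppose $p\tau_x\ge q\tau_y+4\tau_x$. By \eqref{sines}, $\sin\psi/\sin\varphi=s_a/s_b\ge e^{2\tau_x}$. Hence $\varphi\ne\pi/2$, and \eqref{first} gives $s_xe^{-\tau_x}>J$. But the maximum of $e^{-\tau}\sinh(\tau/2)$ is $1/(3\sqrt3)$, which is less than $J$.

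\smallskip
\emph{The second inequality.} Let $\tau=\max\{\tau_x,\tau_y\}$, $s=\sinh(\tau/2)$ and $\rho=s/J$. Suppose $p\tau_x\ge9\tau$. Then
\begin{equation}\label{cheb}
s_a\ge\sinh(9\tau/2)=9s+120s^3+432s^5+576s^7+256s^9 .
\end{equation}
Theorem~\ref{universal} for the pair $x,y$ gives $s^2\sin\theta\ge J$. By \eqref{sines} and \eqref{tri},
$$s_a\sin\varphi\sin\theta=\sin\varphi\sin\psi\sinh h<2 .$$
Therefore
\begin{equation}\label{small}
\sin\varphi<\frac{2s^2}{Js_a}.
\end{equation}
The right side is less than $1$ by \eqref{cheb}, so \eqref{first} applies.

The axes of the conjugates $y^{g^nv}$, $n\in\Z$, cross $A_g$ with angle $+\psi$ at the points $g^n\sigma R$. One of these points is at distance $h-2d$ from $Q$. Let $y_1$ be the corresponding conjugate of $y$. If $A_{y_1}$ and $A_x$ were the same line, then $\varphi=\psi$. Their orientations would then agree, and $s_a=s_b$ by \eqref{sines}. This would give $x^p=y_1^q$, contrary to hypothesis. So Theorem~\ref{universal} applies to $x$ and $y_1$. With $c=c(x,y_1)$, it gives
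\begin{equation}\label{third}
s^2\,|c^2-1|^{1/2}\ge J .
\end{equation}

On the other hand,
$$c=\cos(\varphi-\psi)+\delta,\qquad\text{where }\delta=2\sin\varphi\sin\psi\sinh^2(h/2-d).$$
Since $\sinh(h/2-d)\cosh d\le\cosh(h/2)$, inequality \eqref{tri} gives $0\le\delta<2/\cosh^2d\le2$. Using \eqref{first}, we obtain
\begin{align*}
|c^2-1|&\le\sin^2(\varphi-\psi)+2\delta+\delta^2\le(\sin\varphi+\sin\psi)^2+\frac{8}{\cosh^2d}\\
&\le\big((1+\rho^2)^2+8\rho^2\big)\sin^2\varphi\le(\rho^2+5)^2\sin^2\varphi .
\end{align*}
Combining this with \eqref{third}, \eqref{small} and $J>2/9$ yields
$$s_a<\frac{2s^6}{J^4}+\frac{10s^4}{J^2}<821s^6+203s^4 .$$
By the inequality of arithmetic and geometric means, $120s^3+100s^5>219s^4$ and $332s^5+576s^7>874s^6$. This contradicts \eqref{cheb}.
\end{proof}

\section{Proof of the main theorem}\label{main}

\begin{mainthm}
Let $x$ and $y$ be hyperbolic elements of a Fuchsian group $G$. Let $p$ and $q$ be positive integers such that $x^p$ is not conjugate to $y^q$. Then
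$$M[x^p,y^q]=pq\cdot i(x,y)$$
in each of the following cases, and in those obtained by interchanging $(x,p)$ and $(y,q)$.
\begin{enumerate}
\item $G$ is torsion-free, $p\ge2$ and $(p-1)\tau_x+\log16\ge\tau_y$.
\item $G$ is torsion-free and $x^p$ is conjugate to $y^{-q}$.
\item $p\tau_x\ge9\max\{\tau_x,\tau_y\}$.
\item $(p-4)\tau_x\ge q\tau_y$.
\end{enumerate}
\end{mainthm}

\begin{proof}
By Section~\ref{defs}, it suffices to show that $[x^p,y^q]$ has no cancellation. This follows from Lemma~\ref{key} in case (1), from Lemma~\ref{inverse} in case (2), and from Lemma~\ref{keyorb} in cases (3) and (4).
\end{proof}

\begin{proof}[Proof of the Mutual Intersection Theorem]
If $q\ge2$, then $(q-1)\tau_y\ge\tau_x$, and case (1) applies with the roles interchanged. If $p>\lceil\tau_y/\tau_x\rceil$, then $p\ge2$ and $(p-1)\tau_x\ge\tau_y$, and case (1) applies directly.

For optimality, take the pair $x,y$ of Proposition~\ref{sharp}. No power of $x$ is conjugate to $y$, since $x,y$ is a basis. The bracket $[x^p,y]$ has cancellation for $1\le p\le N$. Lemma~\ref{key} with $p=N$ gives $\tau_y/\tau_x>N-1$. So $\lceil\tau_y/\tau_x\rceil=N$ for large $k$, and in fact $\tau_y/\tau_x$ tends to $N-1$.
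\end{proof}

\begin{proof}[Proof of the Self Intersection Theorem]
Since $G$ is torsion-free and $p\ne q$, the elements $x^p$ and $x^q$ are not conjugate. They are the powers with exponents $|p|$ and $|q|$ of two elements of $\{x,x^{-1}\}$, which have the same translation length. If $|p|\ge2$ or $|q|\ge2$, case (1) applies. Otherwise $\{p,q\}=\{1,-1\}$, and case (2) applies. Hence $M[x^p,x^q]=|pq|\,i(x,x)$, and $i(x,x)$ is twice the self-intersection number of $x$.
\end{proof}

\begin{proof}[Proof of the Orbifold Theorem]
For the first assertion we may assume $\tau_x\ge\tau_y$, and then case (3) applies. The second assertion is case (4) with $q=1$. There $x^p\not\sim y$ holds automatically, as $x^p$ is longer than $y$.
\end{proof}

\begin{remark}
Let $G$ be finitely generated, and let $\tau_0$ be the least translation length of a hyperbolic element of $G$. For curves of length at most $L$, case (3) gives the main theorem of \cite{CG} with the explicit threshold $9L/\tau_0$. It also weakens the hypothesis $p\tau_x\ne q\tau_y$ made there to $x^p\not\sim y^q$, which cannot be dropped.
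\end{remark}

\end{document}
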